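# Interaction-induced Bloch oscillation in a fully dynamical fermionized gas in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by the frozen-background model of Yang, Zhou, Yi and Cui, we study an impurity pulled through a one-dimensional gas of hard-core bosons that is free to respond. For equal masses, a homogeneous gas and any finite repulsion, we prove that a weak force drives Bloch oscillation. The error bounds are uniform in the particle number, so the thermodynamic limit may be taken before the force is made small. The period and amplitude are explicit. We also prove that the impurity obeys the semiclassical band equations in a slowly varying potential. For a harmonic well acting on the impurity, this gives the critical force between dipole and Bloch oscillation.

## I. Introduction

A particle in a periodic band responds to a constant force by moving back and forth. Such Bloch oscillation (BO) was predicted to occur without a lattice for an impurity in a one-dimensional quantum liquid [1,2], and it was later observed [3]. Yang, Zhou, Yi and Cui [4] explained it by freezing the density of trapped hard-core bosons. The impurity then sees a static lattice plus a harmonic well, a model they simulated for ten bosons. This requires weak coupling, and they left the response of the bosons open. Does the oscillation survive that response in a large gas?

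The difficulty is that the gas has no gap. Adiabatic following of the many-body ground state requires a force $F=O(1/N)$ [5], and whether BO survives at fixed $F$ has been disputed for light impurities [6]. Depleton theory [2] and generalized hydrodynamics [7] both predict oscillations, the latter also at finite temperature and impurity density. Both assume local equilibrium. Rigorous semiclassical theorems exist for dressed electrons with an isolated band [8], or at small coupling and momentum [9]. We know of no proof of BO without a lattice in the thermodynamic limit.

In this work we give such a proof for equal masses, starting from the many-body Schrödinger equation. We control the excess energy, which stays small even when the overlap with the ground state is lost. The central step is to show that, in any superposition of states with excitation energy below $\varepsilon$, the mean impurity velocity is within $O(\varepsilon)$ of the band velocity.

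Section II sets up the model. Section III states and proves the results, and Sec. IV discusses their scope.

## II. Model

Consider $N$ hard-core bosons on a ring of length $L$, and an impurity of the same mass with contact coupling $g>0$. We set $\hbar=m=1$ and take $N$ odd, so that the bosons map to free periodic fermions [10]. In the impurity frame, at total momentum $P$,

$$H(P)=\tfrac12\Big(P-\sum_jp_j\Big)^2+\tfrac12\sum_jp_j^2+g\sum_j\delta(x_j).\tag{1}$$

The impurity velocity is $v=\partial_PH$. A constant force $F$ on the impurity amounts to $P=P_t=P_0+Ft$.

We hold $k_F=\pi(N+1)/L$ fixed. Throughout, $N\ge N_0$ and $0<F\le F_0$. The thresholds $N_0,F_0$ and all constants $c,C>0$ depend only on $g$ and $k_F$, and in Theorem 2 on the external potential.

The lowest band of Eq. (1) is known from the Bethe ansatz [11,12]. Write the spin rapidity as $\Lambda=-\cot\theta$ and define

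$$\alpha(k,\theta)=\frac1\pi\arctan\frac{2(\Lambda-k)}{g},\qquad 0<\theta<\pi.\tag{2}$$

The rule $\alpha(k,\theta+\pi)=\alpha(k,\theta)+1$ extends $\alpha$ smoothly to all $\theta$, with $\partial_\theta\alpha>0$ and $|\partial_k\alpha|\le2/(\pi g)$. The band $\mathcal E$ is given by

$$\mathcal P(\theta)=\int_{-k_F}^{k_F}\alpha\,dk,\qquad \mathcal E(\mathcal P(\theta))=\int_{-k_F}^{k_F}k\alpha\,dk.\tag{3}$$

It is smooth, even and $2k_F$-periodic, and it increases on $[0,k_F]$. Its width is

$$B=\frac1\pi\Big[\Big(k_F^2+\frac{g^2}4\Big)\arctan\frac{2k_F}g-\frac{gk_F}2\Big].\tag{4}$$

Let $q_l=\frac{2\pi}L(l-1-\frac N2)$ and $E_0=\frac12\sum_{l=1}^{N+1}q_l^2$. We measure energy and velocity relative to the band:

$$h(P)=H(P)-E_0-\mathcal E(P)-\frac{P^2}{2(N+1)}+\eta,\qquad u=\partial_Ph,\qquad \eta=\sqrt{F\ln\frac1F}+\frac{C_0}N.\tag{5}$$

For a large enough constant $C_0$, Lemma 3 places the lowest eigenvalue of $h$ in $[\eta/2,2\eta]$.

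Multiplication by $\exp(2\pi i\sum_jx_j/L)$ makes $h(P+2k_F)$ unitarily equivalent to $h(P)$, and likewise for $u$. Operator estimates therefore need only be proved for $|P|\le k_F$.

## III. Results

### A. Oscillation under a constant force and in a well

**Theorem 1.** *For every initial state of finite energy and all $t\ge0$,*

$$\langle h\rangle_t\le Ce^{CFt}\langle h\rangle_0.\tag{6}$$

*If the initial state is the ground state of $H(P_0)$, then the velocity and the displacement $X(t)=\int_0^t\langle v\rangle\,dt'$ satisfy*

$$\begin{aligned}\Big|\langle v\rangle_t-\mathcal E'(P_t)-\frac{P_t}{N+1}\Big|&\le Ce^{CFt}\sqrt\eta,\\ \Big|FX(t)-\mathcal E(P_t)+\mathcal E(P_0)-\frac{P_t^2-P_0^2}{2(N+1)}\Big|&\le Ce^{CFt}\eta.\end{aligned}\tag{7}$$

The terms containing $N+1$ describe the motion of the center of mass and vanish as $N\to\infty$. What remains is BO with period $2k_F/F$ and peak-to-peak amplitude $B/F$. For $N\ge F^{-1/2}$, the errors vanish with $F$ over a number of periods proportional to $\ln(1/F)$.

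Next, let the impurity feel a potential $W(Y)$, where $Y=FX$, and assume

$$-W'(Y)=\int e^{isY}\nu(ds),\qquad\int(1+s^2)\,|\nu|(ds)<\infty.\tag{8}$$

The Hamiltonian is $H(\hat P)+W(Y)$, with $[X,\hat P]=i$. Here $X$ ranges over the real line and the gas is repeated with period $L$. For linear or $L$-periodic potentials this is the ring problem, with all twisted boundary conditions for the impurity included.

Let $Y_c,P_c$ be any solution of

$$\dot Y_c=F\mathcal E'(P_c),\qquad\dot P_c=-FW'(Y_c).\tag{9}$$

With $\chi(x)=1-e^{-x^2}$, measure the distance from this orbit by

$$\mathcal L=\Big\langle h(\hat P)+\chi(Y-Y_c)+1-\cos\frac{\pi(\hat P-P_c)}{k_F}+\frac{\hat P^2}{(N+1)^2}\Big\rangle.\tag{10}$$

**Theorem 2.** *For all $t\ge0$, $\mathcal L(t)\le Ce^{CFt}\mathcal L(0)$.*

Initial states with $\mathcal L(0)=O(\eta)$ exist. For $|P_0|\le k_F$, multiply the ground state of $H(P_0)$ by a Gaussian in $P-P_0$ of width $\sqrt F$. Theorem 2 then says that the position distribution itself concentrates on the classical orbit.

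The protocol of Ref. [4] is also covered. Take a well $W_0\ge c\chi$ that satisfies Eq. (8) and has $W_0(0)=0$. The Gaussian state shows that the minimum energy is $E_0+\mathcal E(0)+O(\eta)$. We also have $h\geq0$ and $\mathcal E(P)-\mathcal E(0)\ge c[1-\cos(\pi P/k_F)]$. Hence every state within $O(\eta)$ of the minimum has $\mathcal L(0)=O(\eta)$, with $Y_c=P_c=0$. Switching on the force gives $W=W_0-Y$.

Suppose $W_0=\omega^2X^2/2$ in the region the orbit visits, with $\omega/F$ fixed. Equation (9) is then the pendulum-type problem familiar from parabolic lattices [13], and

$$\dot P_c^2=F^2-2\omega^2[\mathcal E(P_c)-\mathcal E(0)].$$

The critical force is therefore $F_c=\omega\sqrt{2B}$. Below it, the impurity performs dipole oscillation with peak-to-peak amplitude $2F/\omega^2$. Above it, the impurity performs BO with period and peak-to-peak amplitude

$$T_x=\int_{-k_F}^{k_F}\frac{dP}{\sqrt{F^2-2\omega^2[\mathcal E(P)-\mathcal E(0)]}},\qquad A_x=\frac{F-\sqrt{F^2-F_c^2}}{\omega^2}.\tag{11}$$

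The remainder of this section proves the two theorems.

### B. Curvature of the band

**Lemma 1.** *There is $m_*>1$ such that, for all $P$ and $0\le q\le2k_F$,*

$$\mathcal E(P)-\mathcal E(P\pm q)\le(k_Fq-q^2/2)/m_*.\tag{12}$$

*Proof.* Put $\rho=\partial_\Lambda\alpha$ and $Z=\int_{-k_F}^{k_F}\rho\,dk=d\mathcal P/d\Lambda$. Then $V=\mathcal E'=Z^{-1}\int k\rho\,dk$. Since $\partial_\Lambda\rho=-\partial_k\rho$,

$$Z\mathcal E''=1-Z^{-1}\big[(k-V)\rho\big]_{-k_F}^{k_F}.$$

Substitute $k-\Lambda=\frac g2\tan\gamma$, with endpoints $\gamma_\pm$. Set $\zeta=\gamma_+-\gamma_-$ and $\sigma=\gamma_++\gamma_-$, and let $\bar t$ be the mean of $\tan\gamma$ over this interval. Then $Z=\zeta/\pi$, and the bracket equals $\pi^{-1}\sin\zeta\,(\cos\sigma+\bar t\sin\sigma)$.

Pair the points $\gamma=\sigma/2\pm x$. Their tangents add up to $\sin\sigma/[\cos^2(\sigma/2)-\sin^2x]$, so $\bar t\sin\sigma\ge1-\cos\sigma$. Hence

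$$\mathcal E''\le\pi(\zeta-\sin\zeta)/\zeta^2,$$

with equality at $P=0$. The right side increases from 0 to 1 on $(0,\pi)$, and $\zeta\le2\arctan(2k_F/g)<\pi$. Thus $\mathcal E''\le\mathcal E''(0)=:1/m_*<1$.

The right side of Eq. (12) minus its left side is therefore concave in $q$. It vanishes at $q=0$ and $q=2k_F$, so it is nonnegative. ∎

### C. Bethe states

We use the determinant form of McGuire's eigenfunctions [11,14], recast through a one-body resonant-level operator. On $L^2(0,L)\oplus\mathbb C$, let $d=(0,1)$ and

$$D_\theta(f,a)=\Big(-if',\ \Lambda a+\sqrt g\,\frac{f(0)+f(L)}2\Big),\qquad f(0)-f(L)=-i\sqrt g\,a.\tag{13}$$

Integration by parts shows that $D_\theta$ is symmetric. Define

$$\xi(z)=\Big(\frac{-i\sqrt g\,e^{izx}}{1-e^{izL}},\,1\Big),\qquad\Sigma(z)=z-\frac g2\cot\frac{zL}2.$$

Then $(D_\theta-z)\xi=(\Lambda-\Sigma)d$ and $\|\xi\|^2=\operatorname{Im}\Sigma/\operatorname{Im}z$. With $p$ the periodic momentum operator,

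$$(D_\theta-z)^{-1}=(p-z)^{-1}\oplus0+\frac{|\xi(z)\rangle\langle\xi(\bar z)|}{\Lambda-\Sigma(z)}.\tag{14}$$

So $D_\theta$ is self-adjoint with compact resolvent. The resolvent is smooth in $\theta$, including at $\theta\in\pi\mathbb Z$, where $\Lambda=\infty$.

The eigenvalues $\kappa_l(\theta)$, $l\in\mathbb Z$, solve $\Sigma(\kappa)=\Lambda$. With $e_l$ the normalized eigenvectors,

$$\begin{gathered}\kappa_l=q_l+\frac{2\pi}L\alpha(\kappa_l,\theta),\qquad \kappa_l(\theta+\pi)=\kappa_{l+1}(\theta),\\ \beta_l:=\partial_\theta\kappa_l=\frac{|\langle e_l,d\rangle|^2}{\sin^2\theta}=\frac{g/L}{(\cos\theta+\kappa_l\sin\theta)^2+(g^2/4+g/L)\sin^2\theta}.\end{gathered}\tag{15}$$

For bounded $\kappa_l$ we have $c/L\le\beta_l\le C/L$, uniformly in $\theta$.

Write $c(y)$ for the fermion annihilation operator, whose norm is $\|y\|$. Write $d\Gamma$ for second quantization, and put $n_d=c^\dagger(d)c(d)$. Physical states are the $N$-fermion states with $n_d=0$.

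Choose $\theta\in(0,\pi)$ and $N+1$ levels $k_1<\dots<k_{N+1}$ of $D_\theta$ with $\sum k_l=P$. Let $S$ be their Slater determinant. We call the normalized vector $c(d)S$ a Bethe state.

**Lemma 2.** *A Bethe state is an eigenvector of $H(P)$ with energy $\frac12\sum k_l^2$, and*

$$v\,c(d)S=(1-n_d)\sum_{\rm occupied}\kappa_l\langle d,e_l\rangle\,c(e_l)S.\tag{16}$$

*For almost every $P$, the Bethe states form an orthonormal basis.*

*Proof.* Let $(f_l,a_l)$ be the occupied orbitals, so that $f_l\propto e^{ik_lx}$. The wave function $c(d)S$ is the determinant with first row $(a_l)$ and further rows $(f_l(x_j))$. Expand along the first row. In the term containing $a_l$, $v$ acts as $k_l$. This gives Eq. (16), and the eigenvalue equation away from $x_j=0$.

The row $f_l(0)-f_l(L)$ is proportional to the first row, so the wave function is continuous. Moreover,

$$f_l'(0)-f_l'(L)=\sqrt g\,\Lambda a_l+g\,[f_l(0)+f_l(L)]/2.$$

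Thus $\partial_{x_j}$ of the wave function jumps by $g$ times its value. This is the contact condition, because $p_j^2$ has coefficient 1 in Eq. (1).

For completeness we use spectral averaging [15]. We have $d\Gamma(D_\theta)=A+\Lambda n_d$ with $A$ fixed. For $\operatorname{Im}z>0$, let $G(\Lambda)=n_d(A+\Lambda n_d-z)^{-1}n_d$, acting on the range of $n_d$. The resolvent identity gives

$$\Lambda G(\Lambda)=1-[1+\Lambda G(0)]^{-1}.$$

Since $\operatorname{Im}G(0)>0$, this tends strongly to 1 as $\Lambda\to-i\infty$.

For a physical vector $\psi$, put $\Phi=c^\dagger(d)\psi$. The function $\langle\Phi,G(\Lambda)\Phi\rangle$ is analytic for $\operatorname{Im}\Lambda<\operatorname{Im}z$ and has positive imaginary part there. Its Herglotz representation gives

$$\int d\Lambda\,\operatorname{Im}\langle\Phi,G(\Lambda)\Phi\rangle=\pi\|\psi\|^2$$

for every such $z$. So the spectral measure of $\Phi$, integrated over $\Lambda$, is $\|\psi\|^2dP$.

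Along each eigenvalue branch, $dP/d\Lambda=\|c(d)S\|^2>0$. Changing variables gives $\sum_n|\langle\psi_n,\psi\rangle|^2=\|\psi\|^2$ for almost every $P$, where $\psi_n$ are the Bethe states at $P$. A countable dense set of $\psi$ makes the exceptional set independent of $\psi$. Taking $\psi=\psi_m$ then proves orthogonality. ∎

### D. Low-lying spectrum

Call the levels $l=1,\dots,N+1$ the *sea*. Its momentum $P_s(\theta)=\sum\kappa_l$ increases with $\theta$, and $P_s(j\pi)=(2j-1)k_F$. Comparing sums with integrals gives, for bounded $\theta$,

$$\begin{gathered}P_s=\mathcal P(\theta)+O(1/L),\qquad\tfrac12\sum\kappa_l^2-\frac{P_s^2}{2(N+1)}=E_0+\mathcal E(P_s)+O(1/L),\\ v_0:=\frac{\sum\beta_l\kappa_l}{\sum\beta_l}=\mathcal E'(P_s)+O(1/L).\end{gathered}\tag{17}$$

The energy estimate holds uniformly for all $\theta$. Indeed, shifting $\Lambda$ and all momenta by $2\pi/L$ maps a sea to a sea, raises $P_s$ by $2k_F$, and preserves the left side.

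Fix $|P|<k_F$ outside the exceptional set of Lemma 2. From now on, $\theta$ denotes the solution of $P_s(\theta)=P$.

**Lemma 3.** *The lowest eigenvalue of $h$ lies in $[\eta/2,2\eta]$. If a Bethe state has eigenvalue $h_n\le\varepsilon\le1$, its angle $\theta_n$ can be chosen modulo $\pi$ so that*

$$|\theta_n-\theta|+\sum_l|k_l-\kappa_l(\theta)|\le C\varepsilon.\tag{18}$$

*Proof.* For any Bethe state, write $k_l=\kappa_{l+\mu_l}(\theta_n)$. The integers $\mu_l$ are nondecreasing. Shift $\theta_n$ by a multiple of $\pi$ so that $\mu_{(N+1)/2}=0$. Put $Q=\frac{2\pi}L\sum|\mu_l|$. By Eq. (15),

$$\delta k_l:=k_l-\kappa_l(\theta_n)=\frac{2\pi}L\mu_l\,[1+O(1/L)].$$

Decompose $\mu$ into unit steps. Each step raises the top $r$ labels or lowers the bottom $r$ labels, with $r\le(N+1)/2$. Assign to it $q=2\pi r/L\le k_F$. Then

$$\sum_{\rm steps}q=Q,\qquad P-P_s(\theta_n)=\sum_{\rm steps}(\pm q)+O(Q/L).$$

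The internal energy $U=\frac12\sum k_l^2-P^2/[2(N+1)]$ is convex in the $k_l$. Its gradient at the sea is $q_l+O(1/L)$. Therefore

$$U-U_{\rm sea}(\theta_n)\ge\frac{2\pi}L\sum_l\mu_lq_l-\frac{CQ}L=\sum_{\rm steps}\Big(k_Fq-\frac{q^2}2\Big)-\frac{CQ}L.$$

Use Eq. (17), and apply Lemma 1 once for each step:

$$h_n-\eta\ge\Big(1-\frac1{m_*}\Big)\frac{k_FQ}2-\frac{C(1+Q)}L\ge cQ-\frac CL.$$

For large $C_0$ this gives $h_n\ge cQ+\eta/2$, while the sea has $h_n\le2\eta$. The bounds on the lowest eigenvalue extend to every $P$ by continuity.

If $h_n\le\varepsilon$, then $Q\le C\varepsilon$. All $\kappa_l$ increase with the angle, so

$$\sum_l|\kappa_l(\theta_n)-\kappa_l(\theta)|=|P_s(\theta_n)-P|\le C\varepsilon.$$

In particular $\theta_n$ is bounded. On bounded intervals $P_s'=\sum\beta_l\ge c$, and Eq. (18) follows. ∎

We also need a rough velocity bound. Since $g>0$, $H-v^2/2$ is at least the ground energy of $N$ free fermions, which is $E_0-O(1)$. Hence, for every $P$,

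$$u^2\le C(h+1).\tag{19}$$

### E. Velocity at low energy

Let $\Pi_\varepsilon$ be the spectral projection onto $h\le\varepsilon$.

**Lemma 4.** *For almost every $P$ and every $\varepsilon>0$,*

$$\|\Pi_\varepsilon u\Pi_\varepsilon\|\le C\varepsilon.\tag{20}$$

*Proof.* For $\varepsilon<\eta/2$ the projection vanishes. For $\varepsilon$ above any fixed constant, Eq. (19) suffices. So assume $c/L\le\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small.

*Step 1: uniform smoothness in the angle.* For any real $\vartheta$, define

$$r_\vartheta(z)=\frac{(D_\vartheta-z)^{-1}d}{\sin\vartheta}=\frac{-\xi(z)}{\cos\vartheta+\Sigma\sin\vartheta},\qquad m_\vartheta(z)=\frac{\Sigma\cos\vartheta-\sin\vartheta}{\cos\vartheta+\Sigma\sin\vartheta}.$$

Direct calculation gives

$$\|r\|^2=\frac{\operatorname{Im}m}{\operatorname{Im}z},\qquad\partial_\vartheta r=-mr,\qquad\partial_\vartheta(D_\vartheta-z)^{-1}=-|r(z)\rangle\langle r(\bar z)|.\tag{21}$$

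The function $m_\vartheta$ is Herglotz, and $|m_\vartheta(i)|\le C$ because $\Sigma(i)=i[1+\frac g2\coth\frac L2]$. Thus $|m_\vartheta(z)|\le C/|\operatorname{Im}z|$ on bounded sets.

By Lemma 3, the sea and all momenta occupied in states with $h_n\le\varepsilon$ lie in a fixed interval. Choose a smooth compactly supported $\phi$ equal to 1 there, and put

$$y_\vartheta=\phi(D_\vartheta)d/\sin\vartheta,\qquad\tilde y_\vartheta=(D_\vartheta-v_0)\,y_\vartheta,$$

where $v_0$ is evaluated at $\theta$. The Helffer–Sjöstrand formula [16] writes both vectors as integrals of $r_\vartheta(z)$ against compactly supported weights of size $O(|\operatorname{Im}z|^2)$. By Eq. (21), both vectors and their $\vartheta$-derivatives have norm at most $C$. This holds across the zone boundary $\vartheta\in\pi\mathbb Z$ as well.

*Step 2: lifting to free fermions.* On the finite-dimensional range of $\Pi_\varepsilon$, define the linear map

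$$T\psi_n=S_n/\|c(y_{\theta_n})S_n\|.$$

Choose phases so that $\psi_n=c(y_{\theta_n})T\psi_n$. Let $M=\|T\|$, which we will show to be bounded.

For a continuously differentiable family $A(\vartheta)$ of bounded operators and $\psi=\sum c_n\psi_n$,

$$\sum_nc_nA(\theta_n)T\psi_n=A(\theta)T\psi+\int d\vartheta\,A'(\vartheta)\,TJ_\vartheta\psi.\tag{22}$$

Here $J_\vartheta$ multiplies $c_n$ by $\operatorname{sgn}(\theta_n-\theta)$ if $\vartheta$ lies between $\theta$ and $\theta_n$, and by zero otherwise. So $\|J_\vartheta\|\le1$, and $J_\vartheta=0$ unless $|\vartheta-\theta|\le C\varepsilon$.

Take $\|\psi\|=1$ and set $\Psi=T\psi$. Equations (16) and (22) give, in norm,

$$\psi=c(y_\theta)\Psi+O(\varepsilon M),\qquad(v-v_0)\psi=(1-n_d)\,c(\tilde y_\theta)\Psi+O(\varepsilon M).\tag{23}$$

*Step 3: the lifted state is close to the sea.* At angle $\theta$, let $k_\pm$ lie midway between each end of the sea and the next empty level. Define

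$$w(k)=\frac{(k-k_-)(k-k_+)}{1+k^2},\qquad\mathcal N=d\Gamma(w(D_\theta))-\sum_{\rm sea}w(\kappa_l)=\sum_l|w(\kappa_l)|\,b_l^\dagger b_l.$$

Here $b_l$ annihilates a particle outside the sea or a hole inside it. Let $\Theta_\lambda$ project onto $\mathcal N\le\lambda$.

Call a vector *regular* if its norm is $O(1)$ and its components along the $e_l(\theta)$ near $k_\pm$ are $O(L^{-1/2})$. By Eq. (15), $y_\theta$, $\tilde y_\theta$ and $r_\theta(\pm i)$ are regular. So are the $r_\vartheta(\pm i)$, which are bounded multiples of $r_\theta(\pm i)$.

For regular $y,y'$, let $\mathcal O$ be $c^\dagger(y)c(y')$ minus its expectation in the sea. Then

$$\|\Theta_\lambda\mathcal O\Theta_\lambda\|\le C\min(\lambda,1),\qquad\lambda\ge\varepsilon.\tag{24}$$

To see this, normal order $\mathcal O$ in the $b_l$, which gives four products of two fermion operators. Between the projections, only modes with $|w|\le\lambda$ contribute. For small $\lambda$ there are at most $C\lambda L$ such modes, so each fermion factor has norm at most $C\sqrt\lambda$. For larger $\lambda$, use $\|\mathcal O\|\le C$.

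Now apply Eq. (22) to $A(\vartheta)=d\Gamma(w(D_\vartheta))$:

$$\mathcal N\Psi=T\sum_nw_nc_n\psi_n-\int d\vartheta\,A'(\vartheta)TJ_\vartheta\psi,\qquad w_n=\sum_l\big[w(k_l)-w(\kappa_l(\theta))\big].\tag{25}$$

Lemma 3 gives $|w_n|\le C\varepsilon$. The poles of $w$ are $\pm i$, so by Eq. (21), $A'$ is a bounded linear combination of two operators of type $\mathcal O$ and the identity. Hence $\|\mathcal NT\|\le C\varepsilon M$.

Set $\lambda_a=2^a\varepsilon$ and $\hat\lambda_a=\min(\lambda_a,1)$. For any vector $\Phi$, write $\Phi_0=\Theta_\varepsilon\Phi$ and $\Phi_a=(\Theta_{\lambda_a}-\Theta_{\lambda_{a-1}})\Phi$ for $a\ge1$. If $\Phi=T\psi'$ with $\|\psi'\|\le1$, the bound on $\mathcal NT$ gives $\|\Phi_a\|\le C2^{-a}M$. Equation (24) then yields

$$\sum_{\lambda_a\le1}\|(\mathcal O\Phi)_a\|\le CM\sum_{\lambda_a\le1}\sum_b(\hat\lambda_a+\hat\lambda_b)2^{-b}\le CM(1+\varepsilon\ln^2\varepsilon)\le CM.$$

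Inserting these bounds into Eq. (25) gives $\sum_{\lambda_a\le1}\|(\mathcal N\Psi)_a\|\le C\varepsilon M$. The terms with $a=0$ or $\lambda_a>1$ are controlled by $\|\Psi_a\|\le C2^{-a}M$, so $\sum_a\hat\lambda_a\|\Psi_a\|\le C\varepsilon M$. Using Eq. (24) once more,

$$|\langle\Psi,\mathcal O\Psi\rangle|\le C\Big(\sum_a\hat\lambda_a\|\Psi_a\|\Big)\Big(\sum_b\|\Psi_b\|\Big)\le C\varepsilon M^2.\tag{26}$$

*Step 4: conclusion.* The sea expectation of $c^\dagger(y_\theta)c(y_\theta)$ is $\sum\beta_l\ge c$. Choose $\psi$ with $\|\Psi\|=M$. Equations (23) and (26) give

$$(c-C\varepsilon)M^2\le2+C\varepsilon^2M^2,$$

so $M\le C$ when $\varepsilon_0$ is small.

The sea expectation of $c^\dagger(y_\theta)c(\tilde y_\theta)$ is $\sum\beta_l(\kappa_l-v_0)=0$. Since $n_d\psi=0$, the same two equations give $|\langle\psi,(v-v_0)\psi\rangle|\le C\varepsilon$ for every unit $\psi$ in the range of $\Pi_\varepsilon$. Finally, $u=v-v_0+O(1/L)$ by Eq. (17). ∎

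### F. Dynamics

Following the idea of gapless adiabatic theorems [17], we write $u$ as a commutator plus a remainder. Lemma 4 makes the remainder linear in the excess energy. Primes on operators now denote $\partial_P$.

**Lemma 5.** *As quadratic forms, $u=R-i[h,K]$, where $K$ is self-adjoint and*

$$|\langle\varphi,R\psi\rangle|\le C\|h^{1/2}\varphi\|\,\|h^{1/2}\psi\|,\qquad\|K\|\le C\ln\frac1\eta,\qquad\|K'\|\le\frac C\eta\ln\frac1\eta.\tag{27}$$

*Proof.* Let $G_s=e^{-sh}=\int_0^\infty se^{-s\varepsilon}\Pi_\varepsilon\,d\varepsilon$. Lemma 4, Eq. (19) and $h\ge\eta/2$ imply

$$\|G_auG_b\|\le C(a^{-1}+b^{-1}),\qquad\|uG_s\|\le C(1+s^{-1/2})e^{-\eta s/4}.$$

By continuity these bounds hold for every $P$. Define

$$K=i\int_0^\infty s\,[h,G_suG_s]\,ds,\qquad R=4\int_0^\infty s\,hG_suG_sh\,ds.$$

Between eigenvectors of $h$ with eigenvalues $x$ and $x'$, the matrix element of $u$ is multiplied by $i(x-x')/(x+x')^2$ in $K$, and by $4xx'/(x+x')^2$ in $R$. This proves the identity.

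The bound on $R$ follows from $s\|G_{s/2}uG_{s/2}\|\le C$, the Cauchy–Schwarz inequality, and $\int_0^\infty\|hG_{s/2}\psi\|^2ds=\langle\psi,h\psi\rangle$.

Since $\|hG_{s/2}\|\le C/s$, the integrand of $K$ has norm at most $C\min(s^{-1/2},s^{-1})e^{-\eta s/4}$. This bounds $K$.

For $K'$, Duhamel's formula $G_s'=-s\int_0^1G_{\sigma s}uG_{(1-\sigma)s}\,d\sigma$ gives $\|G_s'\|\le C\ln(2+s)$. The same estimate holds on the complex disc of radius $s/2$ about $s$. Cauchy's inequality therefore gives $\|(hG_s)'\|=\|\partial_sG_s'\|\le C\ln(2+s)/s$. The terms of $K'$ containing the scalar $u'$ cancel. The others are bounded by

$$C\int_0^\infty(1+s^{-1/2})\ln(2+s)\,e^{-\eta s/8}\,ds\le\frac C\eta\ln\frac1\eta.\qquad∎$$

Our choice of $\eta$ ensures $F\|K\|+F\|K'\|\le C\eta$, and every normalized state has $\eta\le2\langle h\rangle$.

Below we differentiate solutions that lie in the domain of $H$. This domain is independent of $P$ and is preserved by the evolution. For Theorem 2, one sees this by gauging $W$ into $H(\hat P-tFW'(Y))$. The estimates extend to all finite-energy states by density.

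*Proof of Theorem 1.* We have $d\langle h\rangle/dt=F\langle u\rangle$ and $d\langle K\rangle/dt=\langle i[h,K]\rangle+F\langle K'\rangle$. Hence

$$\frac d{dt}\langle h+FK\rangle=F\langle R\rangle+F^2\langle K'\rangle\le CF\langle h\rangle.$$

Since $F\|K\|\le C\langle h\rangle_0$, integration and Grönwall's inequality give Eq. (6).

For every real $s$ we have $0\le h(P+s)\le h(P)+su+Cs^2$. Thus $|\langle u\rangle|^2\le C\langle h\rangle$, which proves the velocity estimate. The displacement estimate follows from $FX(t)=\langle H\rangle_t-\langle H\rangle_0$. ∎

*Proof of Theorem 2.* Let $f$ be a function with $f'(Y)=\int e^{isY}\nu_f(ds)$. The identity $e^{isY}A(\hat P)e^{-isY}=A(\hat P-Fs)$ gives

$$i[A(\hat P),f(Y)]=F\mathcal M_f[A'],\qquad\mathcal M_f[A']:=\int\nu_f(ds)\int_0^1d\sigma\,e^{i\sigma sY}A'(\hat P)\,e^{i(1-\sigma)sY}.\tag{28}$$

We need $f=W$ and $f=\chi(Y-Y_c)$. For both, we claim

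$$\Big|F\int_0^t\langle\mathcal M_f[u]\rangle\,dt'\Big|\le C\eta+CF\int_0^t\mathcal L\,dt'.\tag{29}$$

Insert $u=R-i[h,K]$, and write $\psi_b=e^{ibY}\psi$ for $|b|\le|s|$. Taylor expansion of $h(\hat P+Fb)$ and Eq. (19) give $\langle\psi_b,h\psi_b\rangle\le C(1+s^2)\langle h\rangle$. Therefore $|\langle\mathcal M_f[R]\rangle|\le C\mathcal L$.

The vector $\psi_b$ evolves with $H(\hat P)+W-Fbv+F^2b^2/2$. Also $\|v\psi\|\le C(1+\mathcal L)$ by Eq. (19), and $\|[W,K]\|\le CF\|K'\|$ by Eq. (28). The time dependence of $Y_c$ contributes at most $CF\|K\|$. Consequently

$$\Big|\frac d{dt}\langle\mathcal M_f[K]\rangle-\langle\mathcal M_f[i[h,K]]\rangle\Big|\le CF\|K\|(1+\mathcal L)+CF\|K'\|\le C\mathcal L.$$

The boundary terms from the time integration are $O(F\|K\|)=O(\eta)$. This proves Eq. (29).

For a scalar Lipschitz function $\ell$, we have $\mathcal M_f[\ell]=f'(Y)\ell(\hat P)+O(F)$ in norm. Let $\Gamma=1-\cos[\pi(\hat P-P_c)/k_F]$, and let $\chi$ stand for $\chi(Y-Y_c)$. Equations (9) and (28) give

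$$\begin{aligned}\partial_t\langle h\rangle&=-F\langle\mathcal M_W[u]\rangle,\\ \partial_t\langle\chi\rangle&=F\langle\mathcal M_\chi[u]\rangle+F\Big\langle\chi'\Big[\mathcal E'(\hat P)-\mathcal E'(P_c)+\frac{\hat P}{N+1}\Big]\Big\rangle+O(F^2),\\ \partial_t\langle\Gamma\rangle&=-F\big\langle[W'(Y)-W'(Y_c)]\,\Gamma'\big\rangle+O(F^2),\\ |\partial_t\langle\hat P^2\rangle|&\le CF\|\hat P\psi\|.\end{aligned}$$

We have the pointwise bounds

$$\chi'^2+[W'(Y)-W'(Y_c)]^2\le C\chi,\qquad\Gamma'^2+[\mathcal E'(\hat P)-\mathcal E'(P_c)]^2\le C\Gamma.$$

By the Cauchy–Schwarz inequality, every term of $\dot{\mathcal L}$ that does not contain $u$ is at most $CF\mathcal L$. Equation (29) and $\eta\le2\mathcal L(0)$ now give

$$\mathcal L(t)\le C\mathcal L(0)+CF\int_0^t\mathcal L\,dt'.$$

Grönwall's inequality completes the proof. ∎

## IV. Discussion and summary

The results clarify three points. First, BO needs no static density modulation. The unperturbed density on a ring is uniform, so the frozen potential of Ref. [4] would allow free acceleration. The full dynamics nevertheless oscillates at every finite repulsion, with the period $2\pi/(Fd)$ that Ref. [4] associates with a lattice of spacing $d=\pi/k_F$.

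Second, the dependence of the amplitude on the coupling is exact at leading order in $F$. The bandwidth $B$ decreases from $k_F^2/2$ at weak coupling to the asymptote $4k_F^3/(3\pi g)$ at strong coupling. This establishes, for the dynamical gas, the decrease of amplitude seen numerically in Ref. [4]. Equation (11) describes the competition with a harmonic well.

Third, the condition $F=O(1/N)$ for many-body adiabaticity [5] is not needed for BO. At zero temperature and with one impurity, Theorem 1 derives the motion predicted in Refs. [1,2,7] without assuming local equilibrium.

The scope is limited in several ways. The external potential acts on the impurity only, so the trap that Ref. [4] imposes on the bosons is not included. The proof uses equal masses and $g>0$, so it does not treat attraction or settle the light-impurity dispute [6]. The constants are not uniform in $g$. The rate is probably not sharp, since depleton theory predicts an energy loss of order $F$ per period [2], whereas our bound is of order $\sqrt{F\ln(1/F)}$.

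In summary, an equal-mass impurity in a homogeneous fermionized gas provably undergoes interaction-induced BO at any finite repulsion, with all boson excitations included and with errors uniform in the size of the gas.
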